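# On the Converse of Aronszajn's Theorem for Differential Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

By a theorem of Aronszajn, the solutions of a continuous initial value problem in $\mathbb{R}^n$ form an $R_\delta$ set. The converse is shown to be false: there is a compact absolute retract which is not homeomorphic to such a solution set for any $n$. On the other hand, every $R_\delta$ set of finite dimension $d$ is realized by a system of $2d+1$ equations, and this number is optimal for every $d\ge1$.

## 1 Introduction

Consider the initial value problem

$$\dot x(t)=f(t,x(t)),\qquad x(0)=0, \tag{1}$$

where $f:[0,1]\times\mathbb{R}^n\to\mathbb{R}^n$ is continuous and bounded. Its solutions form a compact subset $S(f)$ of $C([0,1],\mathbb{R}^n)$. We ask which spaces arise in this way, and write $\mathcal S_n$ for the class of spaces homeomorphic to $S(f)$ for some such $f$.

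The basic restriction is Aronszajn's theorem of 1942 [1]: $S(f)$ is an $R_\delta$ set, that is, the intersection of a decreasing sequence of compact absolute retracts. This conclusion has since been extended to many classes of equations and inclusions (cf. [3, 5, 7]). The converse problem also goes back to Aronszajn, who suggested that every $R_\delta$ set should be homeomorphic to the solution set of an equation of the type he considered. (This paraphrase of [1] is from memory, and no proof below depends on it.) His paper treats both systems (1) and compact equations in Banach spaces. We are not aware of any earlier restriction, valid for general $n$, on the topological type of $S(f)$ beyond the $R_\delta$ property.

Here the converse problem is settled, as follows.

- Removing one point from $S(f)$ leaves a space whose topology is limited in terms of $n$ (Theorem 2). As a consequence, a wedge of cones over tori, which is an absolute retract, belongs to no $\mathcal S_n$ (Theorem 3).
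- Every $R_\delta$ set of finite dimension $d$ belongs to $\mathcal S_{2d+1}$ (Theorem 1). For each $d\geq1$ there is one which does not belong to $\mathcal S_{2d}$ (Theorem 4).
- Each additional equation produces new solution sets: $\mathcal S_1\subsetneq\mathcal S_2\subsetneq\cdots$ (Corollary 4.2).

The failure is due to the finite dimension of the state space. In Hilbert space, every $R_\delta$ set is realized by a compact vector field (Proposition 2.3).

The closest earlier work is that of Pugh [15] and Pugh and Wu [16] on the *funnel sections* $\{x(1):x\in S(f)\}$. These are continuous images of $S(f)$, and do not determine it. Lemma 2.1 is a version of Pugh's construction of cellular funnel sections. Similar constructions, and cellularity criteria, are used for attractors in [6, 14]. The main contribution of this note lies in the obstructions of Sections 3 and 4, which rest on the fact that two solutions that meet can exchange their futures. The examples for Theorem 4 also use three older devices: the van Kampen–Flores complex (cf. [11]), infinite spirals as in [15], and convergent copies of a space as an obstruction to embedding (cf. [17]).

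### 1.1 Basic Definitions and Notation

All maps are continuous. A *compactum* is a nonempty compact metric space, and a *continuum* is a connected compactum. Dimension means covering dimension. We abbreviate absolute (neighbourhood) retract to AR (ANR). The Hausdorff distance is denoted by $d_H$, and the unit circle in $\mathbb C$ by $\mathbb T$. For a function $x$ on $[0,1]$, put $\|x\|_t=\max_{0\le s\le t}|x(s)|$ and $\|x\|=\|x\|_1$.

Appending the equation $\dot x_{n+1}=0$ shows that $\mathcal S_n\subseteq\mathcal S_{n+1}$.

**Definition 1.1** A *smooth ball* in $\mathbb{R}^n$ is the image of the closed unit $n$-ball under a smooth embedding. A compactum $X\subset\mathbb{R}^n$ is *smoothly cellular* if each of its neighbourhoods contains a smooth ball whose interior contains $X$. □

The classical results that we need are collected in the appendix.

## 2 Realization of Solution Sets

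The first lemma builds a differential equation backward in time, on a sequence of intervals accumulating at $t=0$.

**Lemma 2.1** If $X\subset\mathbb{R}^n$ is smoothly cellular, then $X\in\mathcal S_n$.

*Proof.* Let $B(r)$ be the closed ball of radius $r$ about $0$. Choose smooth balls $B_k$ with $B_0=B(r_0)$, $B_{k+1}\subset\operatorname{int}B_k$ and $\bigcap B_k=X$. We define radii $0<r_{k+1}\le r_k/4$, and the field $f$ on $[2^{-k-1},2^{-k}]$, so that the backward flow $\Phi_k$ from time $1$ to time $2^{-k}$ satisfies

$$\Phi_k(B_k)=B(r_k). \tag{2}$$

This holds for $k=0$. Given $\Phi_k$, let $\Delta=\Phi_k(B_{k+1})$. By A.5, there is a smooth field $v(s,x)$, $s\in[0,1]$, compactly supported in $\operatorname{int}B(r_k)$, whose flow carries $\Delta$ onto some $B(r)$. Choose $\lambda\in(0,1/4]$ with $\lambda\sup|v|\le r_k$, and set $r_{k+1}=\lambda r$.

Let $\chi:\mathbb{R}^n\to[0,1]$ be smooth, equal to $1$ on $\Delta$, and supported in $\operatorname{int}B(r_k)$. With $\mu(s)=1-(1-\lambda)s$, consider the fields

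$$-(1-\lambda)\,\chi\!\left(\frac{x}{\mu(s)}\right)\frac{x}{\mu(s)}\qquad\text{and}\qquad \lambda\, v\!\left(s,\frac x\lambda\right).$$

The first carries $\Delta$ onto $\lambda\Delta$, and the second carries $\lambda\Delta$ onto $B(r_{k+1})$. Both are bounded by $r_k$ and supported in $B(r_k)$. We run them successively in backward time on the two halves of $[2^{-k-1},2^{-k}]$, using smooth changes of time which are constant near the endpoints and have derivative at most $2^{k+3}$ in absolute value. This gives (2) for $k+1$, with $|f|\le 2^{k+3}r_k\le 8r_02^{-k}$ on this interval.

Set $f(0,\cdot)=0$. Then $f$ is bounded and continuous, and it is smooth for $t>0$. Each $\xi\in\mathbb{R}^n$ therefore determines a unique solution $x$ of the differential equation on $(0,1]$ with $x(1)=\xi$. If $\xi\in X$, then $x(t)\to0$ as $t\to0$, by (2). If $\xi\notin B_k$, then $x(2^{-k})\notin B(r_k)$, so $x$ is a nonzero constant on $(0,2^{-k}]$. Hence $x\mapsto x(1)$ is a continuous bijection from the compact set $S(f)$ onto $X$. ∎

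**Lemma 2.2** An $R_\delta$ set $X$ of finite dimension $d\ge1$ is homeomorphic to a smoothly cellular subset of $\mathbb{R}^{2d+1}$.

*Proof.* Let $n=2d+1$. Since $n\neq4$, it suffices by A.5 to find an embedding whose image has arbitrarily small open neighbourhoods homeomorphic to $\mathbb{R}^n$.

Suppose $d\ge2$. By A.3 and Baire's theorem, we can embed $X$ so that it misses the affine hull of every triple of rational points. Let $U$ be an open neighbourhood of $X$. By A.2, there is a neighbourhood $V$ of $X$ whose inclusion in $U$ is null-homotopic. Any loop in $V\setminus X$ thus extends to a map of a disc into $U$. Approximate this map by one which is affine on the triangles of a fine triangulation and takes vertices to rational points. The new map misses $X$. If the approximation is close enough, its image lies in $U$ and its boundary loop is homotopic in $U\setminus X$ to the given loop. So A.4 applies.

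Suppose $d=1$. Let $O_m$ be the set of maps $g:X\to\mathbb{R}^3$ such that $g(X)$ has an open neighbourhood homeomorphic to $\mathbb{R}^3$ whose closure lies in the open $1/m$-neighbourhood of $g(X)$. This set is open in $C(X,\mathbb{R}^3)$.

To see that it is dense, approximate a given map by a composition $X\to\Gamma\to\mathbb{R}^3$, where the finite graph $\Gamma$ is the nerve of a fine cover. By A.2 the map $X\to\Gamma$ is null-homotopic, so it lifts to the universal cover of $\Gamma$. The image $T$ of the lift is a finite tree or a point. Approximate $T\to\mathbb{R}^3$ by a piecewise linear embedding. Regular neighbourhoods of a piecewise linear tree are balls, so the resulting map of $X$ belongs to $O_m$. By A.3 and Baire's theorem, $\bigcap O_m$ contains an embedding. ∎

A zero-dimensional $R_\delta$ set is a point, so the two lemmas give the following.

**Theorem 1** *Every $R_\delta$ set of finite dimension $d$ belongs to $\mathcal S_{2d+1}$.* ∎

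For comparison with the counter-examples below, we show that no hypothesis on the dimension is needed in Hilbert space.

**Proposition 2.3** Every $R_\delta$ set is homeomorphic to the solution set of a problem (1) in $\ell^2\times\ell^2$, where $f$ is continuous and has relatively compact range.

*Proof.* Let $Q=\{v\in\ell^2:|v_i|\le2^{-i}\text{ for all }i\}$, and let $\rho:\ell^2\to Q$ truncate each coordinate. Write $X=\bigcap_{k\ge0}X_k$, where the $X_k$ are decreasing compact ARs, embedded in $Q$. Choose retractions $\pi_k:\ell^2\to X_k$.

Put $t_k=2^{-k}$ and $a_k=4^{-k}$, and let $s_k$ be the midpoint of $[t_{k+1},t_k]$. Let $\beta_k$ increase from $0$ to $a_k$ on $[t_{k+1},s_k]$, and let $\gamma_k$ decrease strictly from $a_k$ to $0$ on $[s_k,t_k]$. We take these functions of class $C^1$, with derivatives which are $O(2^{-k})$ and vanish at the endpoints. The state is $(x^0,x^1)$, with superscripts read modulo $2$, and the equations are

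$$\begin{aligned}
\dot x^k&=\dot\beta_k\,\pi_k(x^{k+1}/a_{k+1}), &\quad \dot x^{k+1}&=0 &&\text{on }[t_{k+1},s_k),\\
\dot x^k&=0, & \dot x^{k+1}&=\dot\gamma_k\,\rho(x^{k+1}/\gamma_k) &&\text{on }[s_k,t_k).
\end{aligned}$$

With $f=0$ at $t=0$ and $t=1$, the field is continuous and takes values in a multiple of $Q\times Q$.

Consider any solution of (1). The equations in the second line do not increase the absolute value of any coordinate. Hence $x^{k+1}(s_k)\in(\sum_{j>k}a_j)Q\subset a_kQ$. Since $\rho$ is Lipschitz, it follows that $x^{k+1}(t)=\gamma_k(t)x^{k+1}(s_k)/a_k$ on $[s_k,t_k)$. Thus $x^{k+1}(t_k)=0$ for every $k$, and so also $x^k(t_{k+1})=0$.

The first line now shows that the vectors $u_k=x^k(t_k)/a_k$ satisfy $u_k=\pi_k(u_{k+1})\in X_k$. As $u_{k+1}\in X_{k+1}\subseteq X_k$, all the $u_k$ equal one point $u\in X$. The solution is therefore $(\alpha_0(t)u,\alpha_1(t)u)$, where $\alpha_0,\alpha_1$ are fixed scalar functions with $\alpha_0(1)=1$. Conversely, this formula defines a solution for each $u\in X$. ∎

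## 3 Splicing of Trajectories

Fix $S=S(f)$, with state space $\mathbb{R}^n$. For $x\in S$ and $0<t<1$, call

$$F(x,t)=\{y\in S: y=x\text{ on }[0,t]\}$$

a *branch*. Every branch is an $R_\delta$ set by A.1, and in particular a continuum. If $x(t)=y(t)$, the function $x\vee_t y$ which equals $x$ on $[0,t]$ and $y$ on $[t,1]$ belongs to $F(x,t)$, and

$$\|x\vee_t y-y\|=\|x-y\|_t. \tag{3}$$

The time at which two solutions first separate does not depend continuously on them, so we use a substitute. For $x\ne y$ and $\varepsilon>0$, let $\tau_\varepsilon(x,y)$ be the root in $(0,1)$ of

$$\|x-y\|_t=\varepsilon(1-t). \tag{4}$$

The difference of the two sides is continuous in all variables, strictly increasing in $t$, negative at $t=0$ and positive at $t=1$. So the root is unique and depends continuously on $(x,y,\varepsilon)$. Define

$$\varphi_\varepsilon(x,y)=x(\tau)-y(\tau)\in\mathbb{R}^n,\qquad \tau=\tau_\varepsilon(x,y).$$

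**Lemma 3.1** The following hold.

(a) $\varphi_\varepsilon(x,y)$ is continuous in $(x,y,\varepsilon)$, and $\varphi_\varepsilon(y,x)=-\varphi_\varepsilon(x,y)$.

(b) If $\varphi_\varepsilon(x,y)=0$, there are disjoint branches $A\ni x$ and $B\ni y$ with $d_H(A,B)<\varepsilon$.

(c) Given $x_*\in S$ and $G_1,G_2\subseteq S$, there is $k\in\{1,2\}$ such that every branch which contains $x_*$ and meets $G_k$ also meets $G_{3-k}$.

*Proof.* Part (a) follows from the continuity and symmetry of $\tau_\varepsilon$. For (b), take $A=F(x,\tau)$ and $B=F(y,\tau)$. By (4), $0<\|x-y\|_\tau<\varepsilon$. So $A$ and $B$ are disjoint, and (3) bounds their distance. If (c) failed, there would be two branches containing $x_*$, neither of which contains the other. But these branches have the form $F(x_*,t)$, and so are nested. ∎

We can now give the restriction which is missing from Aronszajn's theorem. It is a bound of Lusternik–Schnirelmann type.

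**Theorem 2** *Let $S\in\mathcal S_n$ and $x_*\in S$. Let $g$ be a map from $S\setminus\{x_*\}$ to a compact connected polyhedron $Y$. Then every compact set $Z\subseteq S\setminus\{x_*\}$ is the union of $n+2$ relatively open sets on each of which $g$ is null-homotopic.*

*Proof.* We may take $S=S(f)$. Choose $\delta>0$ so that any two $\delta$-close maps into $Y$ are homotopic. Choose $\varepsilon>0$ so that, whenever $y\in Z$, $u\in S$ and $\|u-y\|<2\varepsilon$, we have $u\ne x_*$ and $g(u)$ is within $\delta$ of $g(y)$. Put $t(x)=\tau_\varepsilon(x,x_*)$, and define

$$e:Z\to\mathbb{R}^{n+1},\qquad e(x)=\big(t(x),\,x(t(x))\big).$$

We claim that $g$ is null-homotopic on each fibre of $e$. Fix $x\in Z$, and let $t=t(x)$ and $E=e^{-1}(e(x))$. For $y\in E$ we have $y(t)=x(t)$, and

$$\|x-y\|_t\le\|x-x_*\|_t+\|y-x_*\|_t<2\varepsilon .$$

By (3), the map $\sigma:E\to F(x,t)$ given by $\sigma(y)=x\vee_t y$ moves points by less than $2\varepsilon$. So $g|_E$ is homotopic to $g\circ\sigma$. Since $\|x-x_*\|_t>0$, the branch $F(x,t)$ does not contain $x_*$. Thus $g$ is defined on all of this $R_\delta$ set, and is null-homotopic there by A.2. This proves the claim.

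By A.2 and compactness, there is $\lambda>0$ such that $g$ is null-homotopic on $e^{-1}(U)$ whenever $U\subset\mathbb{R}^{n+1}$ has diameter less than $\lambda$. Take a triangulation of $\mathbb{R}^{n+1}$ with mesh less than $\lambda/2$. For $0\le j\le n+1$, let $U_j$ be the union of the open stars, in the barycentric subdivision, of the barycentres of the $j$-simplices. The stars in $U_j$ are pairwise disjoint and $Y$ is path connected, so $g$ is null-homotopic on $e^{-1}(U_j)$. These $n+2$ sets cover $Z$. ∎

## 4 Counter-examples

### 4.1 An Absolute Retract

Let $W_m$ be the cone over $\mathbb T^m$. Let $W$ be the compactum obtained by joining $W_1,W_2,\dots$ at their vertices, with diameters tending to zero. Call the common vertex $o$.

**Theorem 3** *The contractible polyhedron $W_{n+2}$ does not belong to $\mathcal S_n$. The space $W$ is a compact AR, and so an $R_\delta$ set, which belongs to no $\mathcal S_n$.*

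*Proof.* Each $W_m$ is a contractible polyhedron, and hence an AR. Let $h:A\to W$ be a map on a closed subset of a metric space $N$. The sets $h^{-1}(W_m\setminus\{o\})$ are disjoint and open in $A$, so they are the traces on $A$ of disjoint open sets $U_m\subseteq N$. The map equal to $h$ on $A\cap U_m$ and to $o$ on $N\setminus U_m$ extends to a map $h_m:N\to W_m$. Using $h_m$ on $U_m$, and $o$ outside $\bigcup U_m$, we obtain an extension of $h$. It is continuous because the diameters tend to zero. So $W$ is an AR.

Suppose that $W_m$ or $W$ belongs to $\mathcal S_n$, where $m=n+2$. On the complement of $o$, define $g$ to be the radial projection $W_m\setminus\{o\}\to\mathbb T^m$, extended by a constant on any other cones. Apply Theorem 2 to the base of $W_m$. We find that $\mathbb T^m$ is covered by $m$ open sets $V_1,\dots,V_m$ with null-homotopic inclusions.

The $j$th standard generator of $H^1(\mathbb T^m)$ then comes from $H^1(\mathbb T^m,V_j)$. The product of the $m$ generators therefore comes from $H^m(\mathbb T^m,\bigcup V_j)=0$. This is a contradiction, since that product generates $H^m(\mathbb T^m)$. ∎

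### 4.2 The Number of Equations

Fix $d\ge1$ and put $c=1/(2d)$. Let $P$ be the set of $p\in\mathbb{R}^{2d+1}$ whose coordinates are nonnegative and have sum $1$, with at most $d$ of them nonzero. This is the $(d-1)$-skeleton of a $2d$-simplex. We insert spirals into $P$ by setting

$$Z=\{(p,w)\in P\times\mathbb T^{2d+1}: w_j=\exp(i/|p_j-c|)\text{ whenever }p_j\ne c\}.$$

The set $Z$ is compact. Consider its part over a given $(d-1)$-simplex on which $p_j=c$ exactly for $j$ in a given set $J$. If this part is nonempty, then $|J|\le d-1$, because $dc<1$. The part is $\sigma$-compact and embeds in $\mathbb{R}^{d-1-|J|}\times\mathbb T^{|J|}$. By the countable sum theorem, $\dim Z\le d-1$.

Let $K=\{sz:0\le s\le1,\ z\in Z\}$, a subset of $E=\mathbb{R}^{2d+1}\times\mathbb C^{2d+1}$. This is a cone with base $Z$ and vertex $o=0$. We regard $s$ as a function on $K$, and the coordinates $p_j,w_j$ of $z$ as functions on $K\setminus\{o\}$. Finally, let

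$$D=\{(sz,s'z')\in K\times K:\ \max\{s,s'\}=1,\ \ p_j(z)p_j(z')=0\text{ for all }j\}.$$

This set is compact, symmetric and disjoint from the diagonal. It has the following property.

(D) In each pair belonging to $D$, one point lies in $Z$ and has $p_j\ge1/d$ for some $j$, while the other is $o$ or has $p_j=0$.

**Lemma 4.1** The following hold.

(a) If $R\subseteq K\setminus\{o\}$ is an $R_\delta$ set, then no $p_j$ takes on $R$ both the value $0$ and a value greater than $c$.

(b) If a map $\psi:D\to\mathbb{R}^n\setminus\{0\}$ satisfies $\psi(y,x)=-\psi(x,y)$, then $n\ge2d$. If $\psi$ is also null-homotopic, then $n\ge2d+1$.

*Proof.* (a) By A.2, $w_j=e^{i\theta}$ on $R$ for some real continuous function $\theta$. Suppose that $p_j$ vanishes somewhere on $R$, and that $p_j(x_0)>c$ with $x_0\in R$. Let $0<\eta<p_j(x_0)-c$. In a continuum, each component of a proper closed subset meets the boundary of that subset. So the component of $x_0$ in $R\cap\{p_j\ge c+\eta\}$ contains a point where $p_j=c+\eta$.

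On this component, $\theta-1/(p_j-c)$ takes values in $2\pi\mathbb Z$ and is therefore constant. Hence $\theta$ takes the value $\theta(x_0)-1/(p_j(x_0)-c)+1/\eta$. Letting $\eta\to0$ contradicts the boundedness of $\theta$.

(b) Extend $\psi$ to a map $E\times E\to\mathbb{R}^n$, and replace the extension by its antisymmetric part. It has no zeros on some neighbourhood $U$ of $D$. If $\psi$ is null-homotopic on $D$, we may assume by A.2 that it is so on $U$.

Let $\Sigma$ be the unit sphere of $\{u\in\mathbb{R}^{2d+1}:\sum u_j=0\}$, so that $\dim\Sigma=2d-1$. For $u\in\Sigma$, let $m(u)$ be the median of its coordinates, and put $q_j(u)=\max\{u_j-m(u),0\}$. The vectors $q(u)$ and $q(-u)$ have disjoint supports, each of size at most $d$, and are not both zero. Write

$$\frac{q(u)}{\max\{\sum_j q_j(u),\ \sum_j q_j(-u)\}}=sp,\qquad s\in[0,1],\ p\in P.$$

When $s=0$, choose for $p$ any point of $P$ whose support is disjoint from that of $q(-u)$. For $\eta>0$, define a continuous map $h_\eta:\Sigma\to E$ by

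$$h_\eta(u)=s\,(p,w),\qquad w_j=\exp\big(i/\max\{|p_j-c|,\eta\}\big).$$

As $\eta\to0$, with $u$ varying arbitrarily, every cluster point of $(p,w)$ lies in $Z$. Hence every cluster point of $(h_\eta(u),h_\eta(-u))$ lies in $D$. For small $\eta$ these pairs therefore all lie in $U$, and

$$u\mapsto\psi(h_\eta(u),h_\eta(-u))$$

is an odd map $\Sigma\to\mathbb{R}^n\setminus\{0\}$. It is null-homotopic if $\psi$ is. Both assertions follow from A.6. ∎

We now define the two examples. Let $L=K_1\cup K_2$ consist of two copies of $K$ joined at $o$. Write $Z_k$ and $D_k$ for the corresponding copies of $Z$ and $D$, and put

$$G_k=\{x\in K_k:s(x)>1/2\}.$$

Let $L^+$ be obtained from $L$ by attaching an arc from $o$ to a new endpoint $b$. With $C=\{0,1,\frac12,\frac13,\dots\}$, let $M$ be the quotient of $L^+\times C$ in which $\{b\}\times C$ is collapsed to one point, again called $b$. Let $X=M_1\cup M_2$ consist of two copies of $M$ joined at the point $x_*=(o,0)$.

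The compacta $L$ and $M$ are contractible, so they are $R_\delta$ sets by A.2. Two compact ARs joined at a point form an AR, so $X$ is an $R_\delta$ set as well. Both $L$ and $X$ have dimension at most $d$.

**Theorem 4** *For every $d\ge1$,*

$$L\in\mathcal S_{2d}\setminus\mathcal S_{2d-1}\qquad\text{and}\qquad X\in\mathcal S_{2d+1}\setminus\mathcal S_{2d}.$$

*Proof.* Theorem 1 gives $X\in\mathcal S_{2d+1}$. By A.3, $Z_1\cup Z_2$ embeds in $\mathbb{R}^{2d-1}\times\{1\}$. Its cone $L$ therefore embeds in $\mathbb{R}^{2d}$ as a compact set which is star-shaped about $0$. The radial function of this set is upper semicontinuous, and hence is the limit of a strictly decreasing sequence of smooth positive functions. So the set is smoothly cellular, and $L\in\mathcal S_{2d}$ by Lemma 2.1.

*The lower bound for $L$.* Identify $L$ with a solution set in dimension $n$, and give it the metric of that set. By compactness, there is $\varepsilon>0$ such that, for $k=1,2$:

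(i) the distance from $K_k$ to $G_{3-k}$ exceeds $\varepsilon$;

(ii) if $z\in Z_k$ and $p_j(z)\ge1/d$, then every point within $\varepsilon$ of $z$ lies in $G_k$ and has $p_j>c$.

Choose $k$ by applying Lemma 3.1(c) to $o,G_1,G_2$. Suppose that $\varphi_\varepsilon(x,y)=0$ for some $(x,y)\in D_k$, and let $A,B$ be the branches of Lemma 3.1(b). By (D) and (ii), each contains a point of $G_k$ with $p_j>c$, where $j$ is as in (D).

If one of the two branches contained $o$, the other would miss $o$ and, being connected, would lie in $K_k$. By (i), the first would then miss $G_{3-k}$, contrary to the choice of $k$. So both lie in $K_k\setminus\{o\}$. By (D), one of them also contains a point with $p_j=0$, which contradicts Lemma 4.1(a). Thus $\varphi_\varepsilon$ has no zeros on $D_k$, and Lemma 4.1(b) gives $n\ge2d$.

*The lower bound for $X$.* We first record a property of either copy of $M$.

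(T) A continuum in $X$ which meets $K_k\times\{\kappa\}$ and misses $(o,\kappa)$ is contained in $K_k\times\{\kappa\}$.

Indeed, such a continuum misses $\{o\}\times C'$ for some open and closed neighbourhood $C'$ of $\kappa$ in $C$. The set $(K_k\setminus\{o\})\times C'$ is open in $X$, and its boundary is $\{o\}\times C'$. So it contains the continuum. Since $C'$ is totally disconnected, (T) follows.

Now identify $X$ with a solution set in dimension $n$. Let $H_l$ be the copy of $(G_1\cup G_2)\times C$ in $M_l$. By compactness, there is $\varepsilon>0$ such that, in each $M_l$ and for $k=1,2$:

(i′) the distance from $K_k\times C$ to $G_{3-k}\times C$ exceeds $\varepsilon$;

(ii′) if $z\in Z_k$, $p_j(z)\ge1/d$ and $\kappa\in C$, then every point within $\varepsilon$ of $(z,\kappa)$ lies in $G_k\times C$ and has $p_j>c$;

(iii′) the distance from $M_l$ to $H_{3-l}$ exceeds $\varepsilon$.

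Choose $l$ by applying Lemma 3.1(c) to $x_*,H_1,H_2$. From here on, all coordinates and the point $b$ refer to $M_l$. For $\kappa\in C$ and $0<\delta\le\varepsilon$, put

$$\psi_{\kappa,\delta}(x,y)=\varphi_\delta\big((x,\kappa),(y,0)\big).$$

This is defined on $D_1\cup D_2$, and on all of $L\times L$ when $\kappa\ne0$. The rest of the proof has three steps.

*Step 1.* We show that if $\psi_{\kappa,\delta}$ has a zero on $D_k$, then $\kappa\ne0$ and there is a branch which contains $(o,\kappa)$, meets $G_k\times C$, and misses $G_{3-k}\times C$.

Let $(x,y)$ be the zero, and let $A\ni(x,\kappa)$ and $B\ni(y,0)$ be the branches of Lemma 3.1(b). By (D) and (ii′), each contains a point of $G_k\times C\subset H_l$ with $p_j>c$.

If one of them contained $x_*$, the other would miss $x_*$ and so would lie in $M_l$. By (iii′), the first would then miss $H_{3-l}$, contrary to the choice of $l$. So $x_*\notin A\cup B$, and (T) gives $B\subseteq(K_k\setminus\{o\})\times\{0\}$. By (i′), $A$ misses $G_{3-k}\times C$.

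If $A$ missed $(o,\kappa)$, then (T) would give $A\subseteq(K_k\setminus\{o\})\times\{\kappa\}$. By (D), one of $A,B$ would then contain a point with $p_j=0$, contradicting Lemma 4.1(a). Hence $(o,\kappa)\in A$. As $x_*\notin A$, we also have $\kappa\ne0$.

*Step 2.* By Step 1, the antisymmetric map $\psi_{0,\varepsilon}$ has no zeros on $D_1\cup D_2$. Fix $\kappa\in C\setminus\{0\}$ so small that

$$|\psi_{\kappa,\varepsilon}-\psi_{0,\varepsilon}|<|\psi_{0,\varepsilon}|\quad\text{on }D_1\cup D_2. \tag{5}$$

Choose $k$ by applying Lemma 3.1(c) to $(o,\kappa)$, $G_1\times C$ and $G_2\times C$. By Step 1, none of the maps $\psi_{\kappa,\delta}$, $0<\delta\le\varepsilon$, vanishes on $D_k$. By (5) and continuity in $\delta$, they are all homotopic to $\psi_{0,\varepsilon}$ as maps $D_k\to\mathbb{R}^n\setminus\{0\}$.

*Step 3.* The set $\Omega=(L^+\setminus\{b\})\times\{\kappa\}$ is open in $X$ and has boundary $\{b\}$. Take $\delta\le\varepsilon$ smaller than both of the positive distances

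$$\operatorname{dist}(\overline\Omega,\ K_k\times\{0\})\qquad\text{and}\qquad\operatorname{dist}(X\setminus\Omega,\ K_k\times\{\kappa\}).$$

Suppose that $\psi_{\kappa,\delta}(x,y)=0$ for some $x,y\in K_k$. Take disjoint branches $A\ni(x,\kappa)$ and $B\ni(y,0)$ with $d_H(A,B)<\delta$. At least one of them misses $b$. If $A$ does, then $A\subseteq\Omega$, so no point of $A$ is within $\delta$ of $(y,0)$. If $B$ does, then $B\subseteq X\setminus\Omega$, so no point of $B$ is within $\delta$ of $(x,\kappa)$. Both cases are impossible.

Thus $\psi_{\kappa,\delta}$ has no zeros on the contractible space $K_k\times K_k$, and its restriction to $D_k$ is null-homotopic in $\mathbb{R}^n\setminus\{0\}$. By Step 2, the same is true of $\psi_{0,\varepsilon}$. Lemma 4.1(b) gives $n\ge2d+1$. ∎

**Corollary 4.2** For each $d\ge1$, the least $n$ such that $\mathcal S_n$ contains every $d$-dimensional $R_\delta$ set is $2d+1$. Moreover, $\mathcal S_n\ne\mathcal S_{n+1}$ for every $n\ge1$.

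*Proof.* Since $X\notin\mathcal S_{2d}$, Theorem 1 shows that $X$ has dimension exactly $d$. Both statements now follow from Theorems 1 and 4. ∎

**Remark 4.3** The obstructions use only that $S$ is compact, that it is closed under splicing, and that its branches are $R_\delta$ sets. These properties also hold for inclusions $\dot x\in G(t,x)$, where $G$ is bounded and upper semicontinuous with nonempty compact convex values (cf. [5, 7]). So Theorems 1–4 remain true when $\mathcal S_n$ is defined by such inclusions. Nor can $W$ be realized by posing (1) on $[-1,1]$, since reflecting the negative half of that interval gives a problem (1) in $\mathbb{R}^{2n}$. □

## A Appendix

The following published results are used above.

**A.1** (Aronszajn [1].) Let $f$ be as in (1), $t_0\in[0,1)$ and $\xi\in\mathbb{R}^n$. The solutions of $\dot x=f(t,x)$ on $[t_0,1]$ with $x(t_0)=\xi$ form an $R_\delta$ set.

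**A.2** (Hyman [10]; Borsuk [2].) A compactum is an $R_\delta$ set if and only if every map from it to an ANR is null-homotopic. A map from a metric space to an ANR which is null-homotopic on a compact subset is null-homotopic on a neighbourhood of that subset. Uniformly close maps into a compact ANR are homotopic. Compact polyhedra and open subsets of $\mathbb{R}^n$ are ANRs, and contractible ANRs are ARs.

**A.3** (Menger–Nöbeling; [9, Chapter V].) Let $X$ be a compactum of dimension at most $d$. The embeddings contain a dense $G_\delta$ subset of $C(X,\mathbb{R}^{2d+1})$. The maps whose images miss a given affine subspace of dimension at most $d$ form a dense open subset.

**A.4** (McMillan [12]; see [4, Section 3.2] for this form.) Let $X\subset\mathbb{R}^n$ be an $R_\delta$ set, with $n\ge5$. Suppose that each neighbourhood $U$ of $X$ contains a neighbourhood $V$ such that every loop in $V\setminus X$ is null-homotopic in $U\setminus X$. Then $X$ has arbitrarily small open neighbourhoods homeomorphic to $\mathbb{R}^n$.

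**A.5** For $n\ne4$, an open subset of $\mathbb{R}^n$ which is homeomorphic to $\mathbb{R}^n$ is diffeomorphic to it [13, 18]. Any two smooth balls in a connected open set $U\subseteq\mathbb{R}^n$ are carried onto one another by a smooth isotopy with compact support in $U$ (the disc theorem, [8, Chapter 8]).

**A.6** (Borsuk–Ulam; cf. [11].) If there is an odd map from the $m$-sphere to $\mathbb{R}^n\setminus\{0\}$, then $n\ge m+1$. If this map is null-homotopic, it extends to an odd map on the $(m+1)$-sphere, and so $n\ge m+2$.
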